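\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bH}{\mathbb{H}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Tor}{Tor}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{step}{Step}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\title[Quasi-$F$-splitting and Akizuki--Nakano vanishing]
{Quasi-$F$-splitting and Akizuki--Nakano vanishing for Fano varieties}
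\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth $n$-fold in characteristic $p$ with $-K_X\sim rH$, where $r>0$ and $H$ is very ample, and put $c=n+1-r$.
We prove that Akizuki--Nakano vanishing on $X$ is equivalent to quasi-$F$-splitting if $pr\geq (n-1)c-1$, and to global $F$-regularity if $pr\geq nc$.
For $p\geq n$, the vanishing may be replaced by liftability modulo $p^2$.
Neither bound on $pr$ can be lowered by two.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$.
A variety $X$ over $k$ is \emph{$F$-split} when $\sO_X$ is a direct summand of $F_*\sO_X$ via Frobenius.
Yobuko \cite{Yob19} weakened this condition, by means of Witt vectors, to \emph{quasi-$F$-splitting}.
A smooth projective quasi-$F$-split variety lifts to $W_2(k)$ \cite{Yob19}.
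By a theorem of Petrov \cite{Pet25}, its de Rham complex decomposes and it satisfies Akizuki--Nakano vanishing.

A basic problem is to decide which Fano varieties have these splitting properties.
A fixed complex Fano manifold has globally $F$-regular reduction at almost all primes \cite{Smi00}, \cite{SS10}, but this result does not say which primes of good reduction must be excluded.
Precise answers are known for special classes.
Kawakami and Tanaka showed that smooth del Pezzo varieties are $2$-quasi-$F$-split in every characteristic \cite{KT24a}.
Smooth Fano threefolds are quasi-$F$-split for $p>5$ and $F$-split for $p>11$ \cite{KT24b}, \cite{Tan26}.
The first result rests on the elliptic curve at the bottom of a ladder, and the second on classification.

The aim of this paper is to give an answer for every dimension and every index, in the form of a converse to Petrov's theorem.

\begin{dfn}
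Let $X$ be a smooth projective variety of dimension $n\geq 2$.
\begin{enumerate}
\item We call $(X,H)$ an \emph{embedded Fano variety of index $r$} if $H$ is a very ample divisor and $-K_X\sim rH$ for an integer $r>0$. Its \emph{coindex} is $c:=n+1-r$.
\item We say that $X$ satisfies \emph{Akizuki--Nakano vanishing} if $H^j(X,\Omega_X^i(-A))=0$ whenever $A$ is ample and $i+j<n$.
\end{enumerate}
\end{dfn}

\begin{theo}[Subsection \ref{ss-proofs}]\label{A}
Let $(X,H)$ be an $n$-dimensional embedded Fano variety of index $r$ and coindex $c$. Assume that
\[
pr\geq (n-1)c-1.
\]
Then the following are equivalent:
\begin{enumerate}
\item $X$ is $2$-quasi-$F$-split.
\item $X$ is quasi-$F$-split.
\item $F_*\Omega_X^\bullet\simeq\bigoplus_i\Omega^i_X[-i]$ in the derived category of $\sO_X$-modules.
\item $X$ satisfies Akizuki--Nakano vanishing.
\end{enumerate}
If $p\geq n$, then they are also equivalent to
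\begin{enumerate}
\item[(5)] $X$ lifts to $W_2(k)$.
\end{enumerate}
If $pr\geq nc$, then \textup{(1)--(4)} are also equivalent to
\begin{enumerate}
\item[(6)] $X$ is globally $F$-regular.
\end{enumerate}
\end{theo}

\begin{rem}
For every $p\geq 11$ there is a Fermat hypersurface with $pr=(n-1)c-3$ which is not quasi-$F$-split, and one with $pr=nc-2$ which is not $F$-split (Proposition \ref{p-sharp}).
Both satisfy (4) and (5).
So, up to a single value of $pr$, the bounds forced by hypersurfaces are valid for all embedded Fano varieties.
\end{rem}

For $c=2$, the first inequality holds for every $p$, and the second holds for $p\geq 3$ and $n\geq 3$.
These are the bounds obtained in \cite{KT24a} for del Pezzo varieties of degree three.
For $n=c=3$, the inequalities become $p\geq5$ and $p\geq 11$, which are the bounds of \cite{Tan26} in genus three.
Theorem \ref{A} also has a version with no vanishing hypothesis for complete intersections in flag varieties and toric varieties (Corollary \ref{c-ci}).

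When the projective embedding lifts, the assumption $p\geq n$ can be avoided, and we obtain a bound which does not involve the dimension.

\begin{theo}[Subsection \ref{ss-proofs}]\label{B}
Let $X\subset\P^N_k$ be such that $(X,\sO_X(1))$ is an $n$-dimensional embedded Fano variety of index $r$ and coindex $c$.
Assume that $X$ lifts to a flat closed subscheme of $\P^N_{W_2(k)}$ and that
\[
p\geq\max\{nc/r,\ 2c-1\};
\]
this inequality holds whenever $p\geq c^2$.
Then $X$ is globally $F$-regular.
In particular, $X$ satisfies Kodaira and Akizuki--Nakano vanishing, even if $p<n$.
\end{theo}

The statements on $F$-splitting come from the following result, in which $X$ need not be Fano.

\begin{theo}[Theorem \ref{t-inj}]\label{C}
Let $X$ be a smooth projective variety of dimension $n\geq2$ satisfying Akizuki--Nakano vanishing.
Let $H$ be very ample and let $L$ be ample.
If $pL+H-n(K_X+(n+1)H)$ is ample, then
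\[
F\colon H^n(X,\sO_X(-L))\to H^n(X,\sO_X(-pL))
\]
is injective.
\end{theo}

For a complete intersection of multidegree $(d_1,\dots,d_e)$ in projective space and $L=H$, the condition reads $p\geq n\sum(d_i-1)$.
Injectivity was proved for hypersurfaces by Bhatt and Singh \cite[Theorem 3.5]{BS15}, with essentially this bound, and for complete intersections by Canton \cite{Can16} when $p\geq(n+1)\sum(d_i-1)$.
Their arguments work with the defining equations.

\begin{rem}
Our results leave two questions open.
First, we do not show that the conditions in Theorem \ref{A} always hold in the stated range; without a bound on $p$, Kodaira vanishing can fail for smooth Fano varieties \cite{Tot19}.
Second, we need a very ample divisor.
For an arbitrary smooth Fano variety, our bound is $p\geq mn(n+1)$, where $-mK_X$ is very ample (Corollary \ref{c-general}), and we do not bound $m$.
\end{rem}

\subsection{Sketch of proof of Theorem \ref{A}}

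\subsubsection{Reduction to a vanishing theorem}
We follow the Cartier operator method of Hara \cite{Har98} and its quasi-$F$-split variants \cite[Theorem F]{KTTWYY}, \cite[Proposition 2.20]{KT24b}.
Akizuki--Nakano vanishing shows that a generator of $H^n(X,\omega_X)$ stays nonzero in the cohomology of the twisted de Rham complex.
Its position in the Hodge filtration is governed by the groups
\[
H^i(X,\Omega_X^{n-i}(-pK_X)).
\]
If they vanish for $i\geq1$, then $X$ is $F$-split.
If they vanish for $i\geq 2$, together with some auxiliary groups, then $X$ is $2$-quasi-$F$-split.
These groups lie just outside the Akizuki--Nakano range.
For threefolds, they are computed family by family in \cite{KT24b} and \cite{Tan26}.

\subsubsection{The vanishing theorem}
We control these groups by a single divisor $D=K_X+(n+1)H$, which defines the Gauss map of $X$.
In Section \ref{s-res}, we use the Koszul property of flag varieties to resolve the exterior powers of the jet bundle of $H$ by sums of line bundles, the $j$-th term being a sum of copies of $\sO_X(-jD)$.
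This reduces the $\ell$-th cohomology of twisted forms to the cohomology of adjoint line bundles in degrees $\geq\ell$.
In the other direction, the de Rham complex reduces the $\ell$-th cohomology of an adjoint line bundle to the cohomology of twisted forms in degrees $>\ell$.
The two reductions combine into a descending induction on $\ell$, which needs neither a lifting nor Kodaira vanishing (Section \ref{s-van}).

\section{Preliminaries}

\subsection{Notation and terminology}

The following conventions are in force throughout.
\begin{enumerate}
\item Varieties are integral and defined over $k$. The absolute Frobenius morphism is denoted by $F$.
\item Divisors are Cartier divisors. We put $\mathcal F(M):=\mathcal F\otimes\sO_X(M)$, and we often omit $X$ from the notation for cohomology.
\item A \emph{lift} of $X$ to $W_2(k)$ is a flat $W_2(k)$-scheme with closed fibre $X$.
\item For a complex, $\sigma_{\geq a},\sigma_{\leq a}$ are the naive truncations and $\tau_{\geq a},\tau_{\leq a}$ are the canonical truncations. Hypercohomology is denoted by $\bH$.
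\end{enumerate}

\subsection{Twisted de Rham complexes}

Let $X$ be a smooth projective variety of dimension $n$. For a divisor $M$, set
\[
\DR(M):=(F_*\Omega^\bullet_X)\otimes\sO_X(M).
\]
Its $i$-th term is $F_*(\Omega^i_X(pM))$.
By the Cartier isomorphism, its $i$-th cohomology sheaf is $\Omega_X^i(M)$.
The two hypercohomology spectral sequences give the following.

\begin{lem}\label{l-ss}
Fix integers $a$ and $m$.
\begin{enumerate}
\item If $H^{m-i}(\Omega_X^i(pM))=0$ for all $i\geq a$, then $\bH^m(\sigma_{\geq a}\DR(M))=0$.
\item If $H^{m-i}(\Omega_X^i(M))=0$ for all $i\geq a$, then $\bH^m(\tau_{\geq a}\DR(M))=0$.
\end{enumerate}
The same holds with $\geq a$ replaced by $\leq a$.
\end{lem}

We will use Akizuki--Nakano vanishing only through the next condition.

\begin{dfn}
An ample divisor $L$ satisfies $(\star)$ if the map
\[
H^n(\sO_X(-L))\to\bH^n(\DR(-L))
\]
induced by $\sO_X=\mathcal H^0(F_*\Omega_X^\bullet)\to F_*\Omega_X^\bullet$ is injective.
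\end{dfn}

\begin{lem}\label{l-star}
If $H^{n-1-i}(\Omega^i_X(-L))=0$ for all $i\geq1$, then $L$ satisfies $(\star)$.
\end{lem}

\begin{proof}
The kernel of the map in question is a quotient of $\bH^{n-1}(\tau_{\geq1}\DR(-L))$, which is zero by Lemma \ref{l-ss}(2).
\end{proof}

\subsection{Quasi-$F$-splitting}

Let $X$ be as above.
We write $B_1\subset Z_1\subset F_*\Omega_X^1$ for the sheaves of exact and closed one-forms, and $C\colon Z_1\to\Omega^1_X$ for the Cartier operator.
Let $B_2\subset F_*Z_1$ be the inverse image of $B_1$ under $F_*C\colon F_*Z_1\to F_*\Omega^1_X$.

Following \cite{Yob19}, $X$ is \emph{$m$-quasi-$F$-split} if the map $\sO_X\to F_*W_m\sO_X/p$, $f\mapsto[f]^p$, has an $\sO_X$-linear retraction.
It is \emph{quasi-$F$-split} if this holds for some $m$.
The case $m=1$ is $F$-splitting.
There is a commutative diagram of vector bundles with exact rows (\cite{Yob19}, \cite{KTTWYY}):
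\begin{equation}\label{e-witt}
\begin{array}{ccccccccc}
0&\to&\sO_X&\to&F_*W_2\sO_X/p&\xrightarrow{\ s\ }&B_2&\to&0\\
&&\|&&\downarrow&&\downarrow{\scriptstyle F_*C}&&\\
0&\to&\sO_X&\to&F_*\sO_X&\xrightarrow{\ d\ }&B_1&\to&0,
\end{array}
\end{equation}
where $s(f,g)=f^{p-1}df+dg$ and the middle arrow is restriction.

We refer to \cite{SS10} for global $F$-regularity, which implies $F$-splitting.
We will need the following known results.

\begin{thm}\label{t-known}
Let $X$ be a smooth projective variety of dimension $n$.
\begin{enumerate}
\item If $X$ is quasi-$F$-split, then $X$ lifts to $W_2(k)$ \textup{\cite[Theorem 4.4]{Yob19}} and $F_*\Omega^\bullet_X\simeq\bigoplus_i\Omega^i_X[-i]$ \textup{\cite[Theorem 1.1]{Pet25}}.
\item If $F_*\Omega^\bullet_X\simeq\bigoplus_i\Omega^i_X[-i]$, or if $p\geq n$ and $X$ lifts to $W_2(k)$, then $X$ satisfies Akizuki--Nakano vanishing \textup{\cite[Corollaire 2.8, Lemme 2.9]{DI87}}.
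\item If $X$ is $F$-split and $-K_X$ is ample, then $X$ is globally $F$-regular \textup{(see \cite[Remark 6.4]{KT24a})}.
\item If $S\subset X$ is a smooth $F$-split prime divisor and $-(K_X+S)$ is ample, then $X$ is $F$-split \textup{\cite[Corollary 2.9]{KT24b}}.
\end{enumerate}
\end{thm}

\section{Linear resolutions and the Gauss map}\label{s-res}

The goal of this section is Proposition \ref{p-res}.
We first construct the required resolutions on a Grassmannian and then pull them back.

\subsection{Resolutions on Grassmannians}

Recall that a graded $k$-algebra $A$ with $A_0=k$ is \emph{Koszul} if $\Tor_j^A(k,k)$ is concentrated in degree $j$ for all $j$.
The next lemma is known (cf.\ \cite{Blu01}); we include a proof.

\begin{lem}\label{l-strand}
Let $A=\bigoplus_{a,m\geq0}A_{a,m}$ be a finitely generated commutative bigraded $k$-algebra which is Koszul for the total degree.
Put $R:=\bigoplus_mA_{0,m}$ and $N:=\bigoplus_mA_{1,m}$, both graded by $m$.
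Then $\Tor^R_j(N,k)$ is concentrated in degree $j$ for all $j$.
\end{lem}

\begin{proof}
Let $A\otimes_kV_\bullet$ be the minimal bigraded free resolution of $k$, so that $V_j$ has total degree $j$.
Let $V_j^a$ be the part of $V_j$ with first degree $a$.

The part of the resolution with first degree zero is a free resolution $P_\bullet:=R\otimes_kV^0_\bullet$ of $k$ over $R$.
The part with first degree one is an exact complex of $R$-modules.
It contains $N\otimes_RP_\bullet$ as a subcomplex, and the quotient $G_\bullet:=R\otimes_kV^1_\bullet$ is a minimal complex of free $R$-modules.
Put $T_j:=\Tor_j^R(N,k)$.
In the derived category of graded $R$-modules, we get
\[
G_\bullet\simeq(N\otimes_R^{\mathbf L}k)[1]\simeq\bigoplus_jT_j[j+1],
\]
where the second isomorphism is obtained from the minimal free resolution of $N$.
Applying $-\otimes^{\mathbf L}_Rk$ and taking homology, we find that $T_j=T_j\otimes_Rk$ is a direct summand of $V^1_{j+1}$.
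The latter has second degree $j$.
\end{proof}

\begin{lem}\label{l-grass}
Let $G$ be the Grassmannian of $q$-dimensional quotients of a vector space of dimension $>q$.
Let $\cQ$ be the universal quotient bundle and put $\sO_G(1):=\det\cQ$.
For $1\leq b<q$, there is an exact sequence
\[
\cdots\to\sO_G(-2)^{\oplus\beta_2}\to\sO_G(-1)^{\oplus\beta_1}\to\sO_G^{\oplus\beta_0}\to\wedge^b\cQ\to0.
\]
\end{lem}

\begin{proof}
Let $\pi\colon Y\to G$ be the Grassmann bundle of rank $b$ quotients of $\cQ$, and let $\mathcal L$ be the determinant of its universal quotient.
Then $Y$ is a partial flag variety, $\pi_*\sO_Y=\sO_G$, and $\pi_*\mathcal L=\wedge^b\cQ$.
Both $\mathcal L$ and $\pi^*\sO_G(1)$ are globally generated.

In every characteristic, the multigraded section ring of finitely many globally generated line bundles on a flag variety is Koszul for the total degree (\cite[Theorem 3.5.3]{BK05}; see also \cite{IM94}, \cite{Bez95}).
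So Lemma \ref{l-strand} applies to
\[
A_{a,m}:=H^0(Y,\mathcal L^{\otimes a}\otimes\pi^*\sO_G(m)).
\]
Here $R$ is the homogeneous coordinate ring of $G$ and $N=\bigoplus_{m\geq0}H^0(G,(\wedge^b\cQ)(m))$.
Sheafifying the minimal free resolution of $N$ gives the sequence.
\end{proof}

\subsection{Pullback by the Gauss map}

\begin{notation}\label{n-main}
Let $X$ be a smooth projective variety of dimension $n\geq2$ and let $H$ be a very ample divisor with $(X,\sO_X(H))\not\simeq(\P^n,\sO_{\P^n}(1))$.
\begin{enumerate}
\item Set $D:=K_X+(n+1)H$.
\item Let $\cJ$ be the bundle of first order principal parts of $\sO_X(H)$. It is an extension of $\sO_X(H)$ by $\Omega^1_X(H)$, so it has rank $n+1$ and determinant $\sO_X(D)$.
\item Set $\cE:=\cJ^\vee(H)$. From $0\to\sO_X\to\cE\to T_X\to0$ and $\wedge^iT_X\otimes\omega_X\simeq\Omega_X^{n-i}$, we obtain exact sequences
\begin{equation}\label{e-euler}
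0\to\Omega_X^{n-i+1}\to(\wedge^i\cE)(K_X)\to\Omega_X^{n-i}\to0\qquad(1\leq i\leq n).
\end{equation}
\end{enumerate}
\end{notation}

\begin{lem}\label{l-nef}
In the setting of Notation \ref{n-main}, $D-H$ is nef. In particular, $D$ is ample.
\end{lem}

\begin{proof}
Suppose that $D-H=K_X+nH$ is not nef.
Mori's cone theorem \cite[Theorem III.1.2]{Kol96} gives a rational curve $\Gamma$ with $nH\cdot\Gamma<-K_X\cdot\Gamma\leq n+1$.
Hence $\Gamma$ is a line and $-K_X\cdot\Gamma=n+1$.
Fix $x\in\Gamma$.
The lines in $X$ through $x$ form a family of dimension at least $\chi(N_{\Gamma/X}(-1))=n-1$, so they cover $X$.
Thus $X$ is contained in its embedded tangent space at $x$.
Then $X$ is a linear space, which was excluded.
\end{proof}

\begin{prop}\label{p-res}
In the setting of Notation \ref{n-main}, let $1\leq i\leq n$.
Then $\wedge^i\cE$ has a left resolution whose $j$-th term, for $j\geq0$, is a finite direct sum of copies of $\sO_X(iH-(j+1)D)$.
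\end{prop}

\begin{proof}
Since $H$ is very ample, the natural map $H^0(\sO_X(H))\otimes_k\sO_X\to\cJ$ is surjective, and $h^0(\sO_X(H))>n+1$.
We obtain the Gauss map $\gamma\colon X\to G$ to the Grassmannian of $(n+1)$-dimensional quotients, with $\gamma^*\cQ=\cJ$ and $\gamma^*\sO_G(1)=\sO_X(D)$.
The sequence in Lemma \ref{l-grass} is locally split, so it remains exact after pullback.
We take $b=n+1-i$ and use
\[
\wedge^i\cE\simeq(\wedge^{n+1-i}\cJ)(iH-D).\qedhere
\]
\end{proof}

\section{Vanishing for twisted differential forms}\label{s-van}

We now prove the vanishing statement on which all our results depend.
The use of the two filtrations on $\DR(M)$ together with Serre vanishing goes back to Raynaud \cite[Lemme 2.9]{DI87}; see also \cite{Ara04}.
Those arguments assume a decomposition of the de Rham complex.
Here the induction hypothesis takes its place.

\begin{prop}\label{p-van}
In the setting of Notation \ref{n-main}, let $M$ be a divisor and let $\ell\geq1$.
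\begin{enumerate}
\item[$(\mathrm a)_\ell$] If $M-(n-\ell)D$ is ample, then $H^\ell(\omega_X(M))=0$.
\item[$(\mathrm b)_\ell$] If $1\leq i\leq n$ and $M+iH-(n-\ell+1)D$ is ample, then $H^\ell(\Omega_X^{n-i}(M))=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Both assertions are trivial for $\ell>n$.
We argue by descending induction on $\ell$, for all $M$ at once.
Fix $1\leq\ell\leq n$ and assume $(\mathrm a)_{\ell'}$ and $(\mathrm b)_{\ell'}$ for all $\ell'>\ell$.

\setcounter{step}{0}
\begin{step}\label{s-a}
$(\mathrm a)_\ell$ holds.
\end{step}

\begin{proof}[Proof of Step \ref{s-a}]
Assume that $A:=M-(n-\ell)D$ is ample. Then $M$ is ample by Lemma \ref{l-nef}.
For $1\leq i\leq n$, the divisors
\begin{align*}
pM+iH-(n-\ell-i+1)D&=A+(p-1)M+iH+(i-1)D,\\
M+iH-(n-\ell-i)D&=A+iH+iD
\end{align*}
are ample. Hence $(\mathrm b)_{\ell+i}$ and $(\mathrm b)_{\ell+i+1}$ give
\[
H^{\ell+i}(\Omega_X^{n-i}(pM))=0\quad\text{and}\quad H^{\ell+i+1}(\Omega_X^{n-i}(M))=0.
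\]
By Lemma \ref{l-ss},
\[
\bH^{n+\ell}(\sigma_{\leq n-1}\DR(M))=0\quad\text{and}\quad\bH^{n+\ell+1}(\tau_{\leq n-1}\DR(M))=0.
\]
We have $\sigma_{\geq n}\DR(M)=F_*(\omega_X(pM))[-n]$ and $\tau_{\geq n}\DR(M)\simeq\omega_X(M)[-n]$.
It follows that both maps
\[
H^\ell(\omega_X(pM))\to\bH^{n+\ell}(\DR(M))\to H^\ell(\omega_X(M))
\]
are surjective.
The divisor $p^eM$ satisfies the same hypothesis as $M$ for every $e\geq0$.
Therefore $H^\ell(\omega_X(p^eM))$ surjects onto $H^\ell(\omega_X(M))$ for every $e$.
The source is zero for $e\gg0$ by Serre vanishing.
\end{proof}

\begin{step}\label{s-b}
$(\mathrm b)_\ell$ holds.
\end{step}

\begin{proof}[Proof of Step \ref{s-b}]
Assume that $A:=M+iH-(n-\ell+1)D$ is ample.
In view of \eqref{e-euler}, we must check that
\begin{enumerate}
\item[(I)] $H^\ell((\wedge^i\cE)(K_X+M))=0$, and
\item[(II)] $H^{\ell+1}(\Omega_X^{n-i+1}(M))=0$.
\end{enumerate}

For $j\geq0$, put $M_j:=M+iH-(j+1)D$.
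Then $M_j-(n-\ell-j)D=A$.
So $H^{\ell+j}(\omega_X(M_j))=0$ by $(\mathrm a)_{\ell+j}$, which holds by Step \ref{s-a} for $j=0$ and by induction for $j>0$.
Twist the resolution of Proposition \ref{p-res} by $K_X+M$ and split it into short exact sequences.
We see that the group in (I) embeds into the $(n+1)$-st cohomology of a coherent sheaf, which is zero.

If $i\geq2$, then
\[
M+(i-1)H-(n-\ell)D=A+(D-H)
\]
is ample by Lemma \ref{l-nef}, and (II) follows from $(\mathrm b)_{\ell+1}$.
If $i=1$, then $M-(n-\ell-1)D=A+D+(D-H)$ is ample, and (II) follows from $(\mathrm a)_{\ell+1}$.
\end{proof}

Steps \ref{s-a} and \ref{s-b} finish the induction.
\end{proof}

We record the dual form used below.

\begin{cor}\label{c-van}
In the setting of Notation \ref{n-main}, let $a\geq1$ and let $M$ be a divisor such that $M+aH-(n-a+1)D$ is ample. Then
\[
H^j(\Omega_X^i(-M))=0\qquad\text{whenever $i\geq a$ and $i+j\leq n$.}
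\]
\end{cor}

\begin{proof}
We may assume $j\geq0$. Put $\ell:=n-j$, so that $\ell\geq i\geq a$.
The group is Serre dual to $H^\ell(\Omega_X^{n-i}(M))$.
The divisor $M+iH-(n-\ell+1)D$ is the sum of the given ample divisor and $(i-a)H+(\ell-a)D$.
Hence Proposition \ref{p-van}$(\mathrm b)_\ell$ applies.
\end{proof}

\section{Quasi-$F$-splitting and global $F$-regularity of Fano varieties}

\subsection{Injectivity of Frobenius}

By Lemma \ref{l-star}, the following theorem contains Theorem \ref{C}, except for $X=\P^n$.
In that case, Theorem \ref{C} holds because $\P^n$ is $F$-split.

\begin{thm}\label{t-inj}
In the setting of Notation \ref{n-main}, let $L$ be an ample divisor satisfying $(\star)$.
Assume that $pL+H-nD$ is ample.
Then
\[
F\colon H^n(\sO_X(-L))\to H^n(\sO_X(-pL))
\]
is injective.
If moreover $L=-K_X$, then $X$ is globally $F$-regular.
\end{thm}

\begin{proof}
The map $F$ factors as
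\[
H^n(\sO_X(-L))\to\bH^n(\DR(-L))\to H^n(\sO_X(-pL)).
\]
The first arrow is injective by $(\star)$.
The kernel of the second is a quotient of $\bH^n(\sigma_{\geq1}\DR(-L))$.
This group is zero by Lemma \ref{l-ss}(1) and Corollary \ref{c-van} with $(M,a)=(pL,1)$.

If $L=-K_X$, then $F$ is Serre dual to the evaluation map $\mathrm{Hom}(F_*\sO_X,\sO_X)\to H^0(\sO_X)$.
So $X$ is $F$-split, and Theorem \ref{t-known}(3) applies.
\end{proof}

\subsection{Quasi-$F$-splitting}

The next theorem allows $p$ to be smaller, at the cost of using Witt vectors of length two.

\begin{thm}\label{t-qfs}
In the setting of Notation \ref{n-main}, assume that $L:=-K_X$ is ample and satisfies $(\star)$.
Assume also that
\[
pL+2H-(n-1)D\quad\text{and}\quad p^2L+H-nD
\]
are ample. Then $X$ is $2$-quasi-$F$-split.
\end{thm}

\begin{proof}
Corollary \ref{c-van}, with $(M,a)=(pL,2)$ and $(p^2L,1)$, gives
\begin{align}
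H^j(\Omega_X^i(-pL))&=0\qquad(i\geq2,\ i+j\leq n),\label{e-v1}\\
H^j(\Omega_X^i(-p^2L))&=0\qquad(i\geq1,\ i+j\leq n).\label{e-v2}
\end{align}
Tensor \eqref{e-witt} with $\omega_X=\sO_X(-L)$.
For $m\in\{1,2\}$, we obtain connecting maps
\[
\delta_m\colon H^{n-1}(B_m\otimes\omega_X)\to H^n(\omega_X).
\]
Consider also the maps
\[
H^{n-1}(B_2\otimes\omega_X)\xrightarrow{\ u\ }H^{n-1}(B_1\otimes\omega_X)\xrightarrow{\ v\ }H^{n-1}((F_*\Omega^1_X)\otimes\omega_X)
\]
induced by $F_*C$ and by the inclusion. We have $\delta_2=\delta_1\circ u$.

\setcounter{step}{0}
\begin{step}\label{s-uv}
$v\circ u=0$.
\end{step}

\begin{proof}[Proof of Step \ref{s-uv}]
By the definition of $B_2$, the composite $B_2\to B_1\to F_*\Omega_X^1$ factors through $F_*Z_1$.
Since $(F_*Z_1)\otimes\omega_X\simeq F_*(Z_1\otimes\sO_X(-pL))$, it suffices to prove
\[
H^{n-1}(Z_1\otimes\sO_X(-pL))=0.
\]
The distinguished triangle $Z_1[-1]\to\sigma_{\geq1}F_*\Omega_X^\bullet\to\tau_{\geq2}F_*\Omega_X^\bullet$ gives an exact sequence
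\[
\bH^{n-1}(\tau_{\geq2}\DR(-pL))\to H^{n-1}(Z_1\otimes\sO_X(-pL))\to\bH^n(\sigma_{\geq1}\DR(-pL)).
\]
The left term vanishes by \eqref{e-v1} and Lemma \ref{l-ss}(2).
The right term vanishes by \eqref{e-v2} and Lemma \ref{l-ss}(1).
\end{proof}

\begin{step}\label{s-ker}
$\ker v\subset\ker\delta_1$.
\end{step}

\begin{proof}[Proof of Step \ref{s-ker}]
Let $\mathcal K$ be the subcomplex $[F_*\sO_X\to B_1]$ of $F_*\Omega_X^\bullet$, placed in degrees $0$ and $1$.
The map $\sO_X\to\mathcal K$ is a quasi-isomorphism.
Under the resulting identification $\bH^n(\mathcal K\otimes\omega_X)=H^n(\omega_X)$, the inclusion $B_1[-1]\subset\mathcal K$ induces $\pm\delta_1$.
Since $B_1[-1]$ is also a subcomplex of $\sigma_{\geq1}F_*\Omega_X^\bullet$, we get a commutative square
\[
\begin{array}{ccc}
H^{n-1}(B_1\otimes\omega_X)&\xrightarrow{\ w\ }&\bH^n(\sigma_{\geq1}\DR(-L))\\
{\scriptstyle\pm\delta_1}\downarrow&&\downarrow\\
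H^n(\omega_X)&\longrightarrow&\bH^n(\DR(-L)).
\end{array}
\]
The bottom arrow is injective by $(\star)$, so $\ker w\subset\ker\delta_1$.

The map $v$ is the composite of $w$ and the projection
\[
\bH^n(\sigma_{\geq1}\DR(-L))\to H^{n-1}((F_*\Omega_X^1)\otimes\omega_X).
\]
This projection is injective, because $\bH^n(\sigma_{\geq2}\DR(-L))=0$ by \eqref{e-v1} and Lemma \ref{l-ss}(1).
Hence $\ker v=\ker w$.
\end{proof}

Steps \ref{s-uv} and \ref{s-ker} show that $\delta_2=0$.
Under Serre duality, $\delta_2$ is the class in $\mathrm{Ext}^1(B_2,\sO_X)$ of the upper row of \eqref{e-witt}.
Therefore that row splits.
\end{proof}

\subsection{Proofs of the main theorems}\label{ss-proofs}

We first translate the ampleness conditions into inequalities.

\begin{prop}\label{p-num}
Let $(X,H)$ be an $n$-dimensional embedded Fano variety of index $r$ and coindex $c$ such that $-K_X$ satisfies $(\star)$.
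\begin{enumerate}
\item If $pr\geq(n-1)c-1$, then $X$ is $2$-quasi-$F$-split.
\item If $pr\geq nc$, then $X$ is globally $F$-regular.
\end{enumerate}
\end{prop}

\begin{proof}
Projective space is globally $F$-regular, so we may work in the setting of Notation \ref{n-main}.
We have $D\sim cH$, and $c\geq1$ by Lemma \ref{l-nef}.
Put $L:=-K_X$.
Since $pL+H-nD\sim(pr+1-nc)H$, assertion (2) follows from Theorem \ref{t-inj}.

In case (1), the divisor $pL+2H-(n-1)D\sim(pr+2-(n-1)c)H$ is ample.
By Theorem \ref{t-qfs}, it remains to check that $p^2r\geq nc$.
If $(n-2)c\geq2$, then
\[
p^2r\geq2(n-1)c-2\geq nc.
\]
Otherwise $n=2$ or $(n,c)=(3,1)$.
As $c\leq n$, we then have $nc\leq4\leq p^2r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The implication (1)$\Rightarrow$(2) is trivial, and (2)$\Rightarrow$(3)$\Rightarrow$(4) follow from Theorem \ref{t-known}(1)(2).
If (4) holds, then $-K_X$ satisfies $(\star)$ by Lemma \ref{l-star}, and Proposition \ref{p-num}(1) gives (1).

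Theorem \ref{t-known} also gives (2)$\Rightarrow$(5), and (5)$\Rightarrow$(4) when $p\geq n$.
Finally, (6)$\Rightarrow$(2) always holds, and (4)$\Rightarrow$(6) for $pr\geq nc$ follows from Proposition \ref{p-num}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We may assume that $X$ is not a linear space, so $c\geq1$.
Since $n=r+c-1$, we have $nc/r=c+c(c-1)/r\leq c^2$.
We also have $2c-1\leq c^2$.
Thus $p\geq c^2$ implies the stated inequality.

If $p\geq n$, then $X$ is globally $F$-regular by Theorem \ref{A}.
Suppose that $p<n$.
By Bertini's theorem, general hyperplanes cut out a ladder of smooth varieties
\[
X=X_n\supset X_{n-1}\supset\cdots\supset X_p,\qquad\dim X_m=m.
\]
Writing $H$ for the hyperplane class, we have $-K_{X_m}\sim(m+1-c)H$.
Lifting the equations of the hyperplanes, we obtain a lift of $X_p$ to $W_2(k)$.

The pair $(X_p,H)$ is an embedded Fano variety of dimension $p$, coindex $c$, and index $r':=p+1-c\geq c$.
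In particular, $pr'\geq(\dim X_p)\,c$.
By Theorem \ref{A}, $X_p$ is $F$-split.
For $p<m\leq n$, the divisor $-(K_{X_m}+X_{m-1})\sim(m-c)H$ is ample.
So Theorem \ref{t-known}(4) shows inductively that each $X_m$ is $F$-split.
The conclusions now follow from Theorem \ref{t-known}(1)--(3).
\end{proof}

\begin{cor}\label{c-general}
Let $X$ be a smooth Fano variety of dimension $n\geq2$, and let $m>0$ be an integer such that $-mK_X$ is very ample.
If $p\geq mn(n+1)$, then $X$ is globally $F$-regular if and only if it lifts to $W_2(k)$.
\end{cor}

\begin{proof}
The ``only if'' part is Theorem \ref{t-known}(1).
Conversely, assume that $X$ lifts.
As $p\geq n$, the divisor $L:=-K_X$ satisfies $(\star)$ by Theorem \ref{t-known}(2) and Lemma \ref{l-star}.
For $H:=mL$, the divisor
\[
pL+H-nD=(p+m+n-mn(n+1))L
\]
is ample, and Theorem \ref{t-inj} applies.
\end{proof}

The next corollary applies, for example, when $Y$ is a smooth projective toric variety or a flag variety $G/P$ with $P$ reduced, since these are $F$-split \cite{BK05}.

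\begin{cor}\label{c-ci}
Let $Y$ be a smooth projective quasi-$F$-split variety and let $H$ be a very ample divisor on $Y$.
Let $X\subset Y$ be a smooth complete intersection of ample divisors, of dimension $n\geq2$, with $-K_X\sim rH|_X$ for an integer $r>0$.
Put $c:=n+1-r$.
Then $X$ is $2$-quasi-$F$-split if $pr\geq(n-1)c-1$, and globally $F$-regular if $pr\geq nc$.
\end{cor}

\begin{proof}
By Lemma \ref{l-star} and Proposition \ref{p-num}, it suffices to show that $H^j(X,\Omega_X^i(-A))=0$ for $i+j<n$ and every ample divisor $A$ on $Y$.
The variety $Y$ satisfies Akizuki--Nakano vanishing by Theorem \ref{t-known}.
The Koszul resolution of $\sO_X$ has length $\dim Y-n$, so it gives
\[
H^j(X,\Omega^i_Y(-A)|_X)=0\qquad(i+j<n).
\]
The kernel of $\Omega_Y^i(-A)|_X\to\Omega^i_X(-A)$ is filtered by sums of sheaves $\Omega_X^{i'}(-A')$ with $i'<i$ and $A'$ ample on $Y$.
Since $i'+(j+1)<n$, their $(j+1)$-st cohomology vanishes by induction on $i$.
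This proves the claim.
\end{proof}

\section{Optimality of the bounds}

We finish by testing Theorem \ref{A} on Fermat hypersurfaces, which are a standard source of examples (cf.\ \cite{KTY}).
Let $X=\{f=0\}\subset\P^{n+1}$ be a smooth hypersurface with $n\geq2$, and put $\m^{[p]}:=(x_0^p,\dots,x_{n+1}^p)$.
We use two known facts.
\begin{enumerate}
\item[(i)] If $f^{p-1}\in\m^{[p]}$, then $X$ is not $F$-split. This is Fedder's criterion \cite{Fed83}.
\item[(ii)] If $f^{p-2}\in\m^{[p]}$, then $X$ is not quasi-$F$-split. This is a consequence of the Fedder type criterion of \cite{KTY}.
\end{enumerate}

\begin{prop}\label{p-sharp}
Assume $p\geq7$ and put $d:=(p+1)/2$.
Let $X\subset\P^{n+1}$ be defined by $f=x_0^d+\cdots+x_{n+1}^d$.
\begin{enumerate}
\item If $n=p-4$, then $pr=nc-2$ and $X$ is not $F$-split.
\item If $n=p-5$ and $p\geq11$, then $pr=(n-1)c-3$ and $X$ is not quasi-$F$-split.
\end{enumerate}
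In both cases, $(X,\sO_X(1))$ is an embedded Fano variety which lifts to $W_2(k)$ and satisfies Akizuki--Nakano vanishing.
\end{prop}

\begin{proof}
The hypersurface is smooth because $p\nmid d$.
It lifts to $W_2(k)$ and $n<p$, so Theorem \ref{t-known}(2) gives the vanishing.
We have $c=d-1=(p-1)/2$ and $r=n+2-d$.

Since $2d>p$, a monomial in $x_0^d,\dots,x_{n+1}^d$ lies in $\m^{[p]}$ as soon as some $x_i^d$ occurs twice.
Hence $f^a\in\m^{[p]}$ for all $a>n+2$.

In case (1), we have $r=(p-5)/2>0$ and
\[
nc-2=\frac{(p-4)(p-1)-4}{2}=pr.
\]
As $p-1>n+2$, (i) applies.
In case (2), we have $r=(p-7)/2>0$ and
\[
(n-1)c-3=\frac{(p-6)(p-1)-6}{2}=pr.
\]
As $p-2>n+2$, (ii) applies.
\end{proof}

\begin{rem}
We do not know whether the two parts of Theorem \ref{A} extend to the remaining values $pr=(n-1)c-2$ and $pr=nc-1$, respectively.
\end{rem}

\end{document}
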